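# On Language Varieties With Arbitrary Operations, and an Undecidable Quantum Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Basic Variety Theorem of Birkmann, Milius and Urbat classifies varieties of regular languages that have no boolean closure. We extend it to languages with values in any finite set, closed under any clone of operations. For clones with constants, we show that finitary profinite axioms describe all such varieties if and only if the clone has a near-unanimity operation. We then turn to the variety that motivated the Basic Variety Theorem, the languages accepted with bounded error by Kondacs–Watrous quantum finite automata. We prove that it has no finitary profinite axiomatization and that its membership problem is undecidable, even over two letters.

## 1 Introduction

A variety theorem turns questions about a class of regular languages into questions about finite algebras, where they can often be decided. Eilenberg's theorem [9] does this for classes closed under derivatives, homomorphic preimages and all boolean operations. Reiterman's theorem [17] adds a description of these classes by equations between profinite words.

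Weaker closure assumptions have been handled one at a time. Pin [14] kept union and intersection, Polák [16] kept union, and Reutenauer [18] treated linear operations. Birkmann, Milius and Urbat [6], building on Klíma and Polák [11], dropped all boolean operations. Their *Basic Variety Theorem* matches the resulting *basic varieties* with pseudovarieties of lattice bimodules. Their main example is the class $\mathbf{RMM}$ of languages accepted by Kondacs–Watrous quantum automata [12]. They propose a Reiterman-type theorem as the next step, and as a route to the open problem of deciding membership in $\mathbf{RMM}$.

We generalize their theorem and determine how far this route leads. The pointwise operations under which a class is closed form a clone, and we take this clone as a parameter.

**Clone Variety Theorem.** *For every clone $C$ on a finite set, $C$-varieties of regular languages correspond bijectively to pseudovarieties of $C$-monoids. If $C$ contains the constants, then all $C$-varieties have finitary profinite axiomatizations if and only if $C$ contains a near-unanimity operation.*

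The Basic Variety Theorem is the first assertion for the clone of projections on $\{0,1\}$. Our second result answers the decidability question negatively.

**Undecidability Theorem.** *It is undecidable whether a regular language over $\{0,1\}$ belongs to $\mathbf{RMM}$. The corresponding pseudovariety of lattice bimodules is undecidable as well.*

The proof of the bijection follows Eilenberg's classical argument. Monoids with a distinguished family of predicates appear in the typed monoids of Behle, Krebs and Reifferscheid [5]. Unlike the categorical variety theorems [19,20], we need no duality suited to the given operations. The positive half of the axiomatization result rests on the Baker–Pixley theorem [4] and is close in spirit to Pin and Weil [15].

For $\mathbf{RMM}$, the closest results are decidable special cases. Ambainis, Ķikusts and Valdats [3] characterized membership for automata without "two cycles in a row". Golovkins, Kravtsev and Kravcevs [10] characterized it for $\mathcal R$-trivial idempotent languages by finite systems of linear inequalities. Our lower-bound lemmas are versions of their arguments, and our automata use the averaging technique of Brodsky and Pippenger [8], developed further in [2]. The new step is to make one regular language impose an *infinite* system of inequalities, indexed by a tree. Earlier undecidability results, such as [7], concern the acceptance probabilities of a given quantum automaton. Here the input is a classical automaton. Full proofs are in the appendix.

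## 2 Clone Monoids

Fix a finite set $\Omega$ with at least two elements and a *clone* $C$ on $\Omega$: a set of operations $\Omega^n\to\Omega$, $n\ge1$, that contains the projections and is closed under composition. A set of maps into $\Omega$ is *$C$-closed* if it is closed under pointwise application of these operations. We write $\langle P\rangle$ for the $C$-closure of $P$.

A *language* over a finite alphabet $\Sigma$ is a map $L\colon\Sigma^*\to\Omega$. It is *regular* if its fibres are. Its *derivatives* are the maps $u\mapsto L(vuw)$. Its *preimages* are the maps $L\circ\varphi$ for homomorphisms $\varphi\colon\Delta^*\to\Sigma^*$.

**Definition 2.1.**

1. A *$C$-monoid* $(M,P)$ consists of a finite monoid $M$ and a $C$-closed set $P\subseteq\Omega^M$ that separates the elements of $M$ and contains $m\mapsto p(smt)$ for all $p\in P$ and $s,t\in M$.
2. It *recognizes* the languages $p\circ h$, where $p\in P$ and $h\colon\Sigma^*\to M$ is a homomorphism.
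3. Its *substructures* are the pairs $(N,P|_N)$ for submonoids $N$. A $C$-monoid $(M',P')$ is a *quotient* of it if some surjective homomorphism $e\colon M\to M'$ satisfies $p'\circ e\in P$ for all $p'\in P'$.
4. The *product* of finitely many $(M_i,P_i)$ is $\prod_iM_i$ with the $C$-closure of all maps $p\circ\pi_i$, $p\in P_i$.
5. A *pseudovariety* is a class of $C$-monoids closed under substructures, quotients and finite products, including the empty product.

The *syntactic $C$-monoid* $\mathrm{Syn}(L)$ of a regular language $L$ is its syntactic monoid, together with the $C$-closure of the maps induced by the derivatives of $L$.

**Example 2.2.** Let $\Omega=\{0,1\}$. For the clones of all operations and of all monotone operations, $C$-monoids with $P\ne\emptyset$ are finite monoids and finite ordered monoids, respectively.

For the clone of projections, they are the finite $\star$-generated reduced lattice bimodules of [6]. Given $(M,P)$, let $D\subseteq\{0,1\}^P$ be the bounded lattice generated by the tuples $\iota(m)=(p(m))_{p\in P}$, with the actions induced by translating $p$. Conversely, given such a bimodule $(M,D)$, let $P$ consist of the maps $q\circ\iota$ for bounded lattice homomorphisms $q\colon D\to\{0,1\}$. This set separates $M$ because $\iota$ is injective [6, Section 2]. By Birkhoff duality the constructions are mutually inverse and preserve the recognized languages.

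## 3 Profinite Axioms and the Clone Variety Theorem

**Definition 3.1.** A *$C$-variety* $V$ assigns to each finite alphabet $\Sigma$ a $C$-closed set $V_\Sigma$ of regular languages, and is closed under derivatives and preimages.

Every regular language extends uniquely to a continuous map on the compact space $\widehat{\Sigma^*}$ of profinite words.

**Definition 3.2.** A *finitary axiom* over $\Sigma$ consists of profinite words $u_1,\dots,u_d$ and a relation $R\subseteq\Omega^d$. A regular language $L$ *satisfies* it if $(L(u_1),\dots,L(u_d))\in R$. A variety is *finitary* if each $V_\Sigma$ is the set of regular languages satisfying some, possibly infinite, set of such axioms.

This covers profinite equations and inequations, and all equations between finite lattice terms in profinite words. It excludes the infinite joins and meets that arise in profinite completions of free algebras, as in [1].

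**Lemma 3.3.** *Let $L\notin V_\Sigma$ be regular and let $K_0,K_1,\ldots\in V_\Sigma$. If the sets $\{w: K_n(w)\ne L(w)\}$ are pairwise disjoint, then $V$ is not finitary.*

An operation $g$ of arity at least three is a *near-unanimity operation* if $g(x,\dots,x,y,x,\dots,x)=x$ for all $x,y$ and every position of $y$.

**Theorem 3.4 (Clone Variety Theorem).**

1. *The lattice of $C$-varieties is isomorphic to the lattice of pseudovarieties of $C$-monoids. A variety $V$ is sent to the class of $C$-monoids that recognize only languages in $V$.*
2. *If $C$ is finitely generated, the membership problems of a $C$-variety and of its pseudovariety are Turing equivalent.*
3. *If $C$ contains a near-unanimity operation of arity $d+1$, every $C$-variety is defined by axioms in $d$ profinite words.*
4. *If $C$ contains the constants but no near-unanimity operation, some $C$-variety is not finitary.*

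By Example 2.2, part (1) contains the Basic Variety Theorem. Over $\{0,1\}$, a variety with a nonconstant language contains both constant languages, so the assumption on constants in (4) is harmless. Of the seven boolean clones with both constants, only those of Eilenberg and Pin have a near-unanimity operation. Hence only these two admit a finitary Reiterman theorem.

## 4 Quantum Finite Automata

From now on, languages are sets of words. A *Kondacs–Watrous automaton* (KWQFA) has a finite-dimensional Hilbert space $H_{\rm non}\oplus H_{\rm acc}\oplus H_{\rm rej}$, an initial unit vector, and a unitary $T_c$ for each $c\in\Sigma\cup\{\kappa,\#\}$. On input $w$ it reads $\kappa w\#$. After applying each $T_c$, it performs the projective measurement given by the three summands and accordingly continues, accepts or rejects.

The class $\mathbf{RMM}$ consists of the languages for which some KWQFA gives the correct answer on every word with probability at least some fixed $p>1/2$. These languages are regular [12], and the class is closed under complement, derivatives and preimages [8, Theorem 4.1].

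We first record two limitations. Fix a KWQFA with acceptance probability $f(w)$. We use row vectors. Let $V_c$ be the contraction of $H_{\rm non}$ given by $T_c$ followed by projection, and put $V_{c_1\cdots c_n}=V_{c_1}\cdots V_{c_n}$.

**Lemma 4.1 (Exchange).** *For all words $u,s,s',v,v'$,*
$$|f(usv)-f(usv')-f(us'v)+f(us'v')|\le2\|V_s-V_{s'}\|.$$

**Lemma 4.2 (Merging).** *Let $T\subseteq\Sigma^*$ be a submonoid, $s_0,\dots,s_n\in T$ and $\eta>0$. There are $t_0,\dots,t_n\in T$ with $\|V_{s_it_i}-V_{s_jt_j}\|\le\eta$ for all $i,j$.*

Next we describe some things a KWQFA can do.

**Definition 4.3.** A function $\Sigma^*\to\mathbb R$ is *quadratic* if it has the form $w\mapsto(\psi V_w)A(\psi V_w)^*$ for a vector $\psi$, contractions $V_c$ and a Hermitian operator $A$ on a finite-dimensional Hilbert space. It is *observable* if it is a uniform limit of quadratic functions. A language is observable if its characteristic function is.

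An automaton $B$ is *reversible* if each letter acts on its states as a partial injection. We write $B(p,q)$ for the set of labels of paths from $p$ to $q$.

**Lemma 4.4.** *Observable functions form a real algebra containing the constants, so observable languages form a boolean algebra. If $B$ is reversible and $\Gamma\subseteq\Sigma$, then $B(p,q)$ and $\Gamma^*\bigcup_pB(p,q)$ are observable.*

Let $\Delta\subseteq\Sigma$, and let $g_c$ be observable for each $c\in\Delta\cup\{\#\}$. The associated *function stopped at $\Delta$* maps $w$ to $g_c(u)$, where $u$ is the longest prefix of $w$ without letters from $\Delta$ and $c$ is the next symbol of $w\#$.

**Lemma 4.5.** *If $F$ is a finite sum of stopped functions and $\inf_w|F(w)|>0$, then $\{w:F(w)>0\}\in\mathbf{RMM}$.*

**Lemma 4.6.** *Let $\Sigma=\{a_0,\dots,a_n\}$ with $n\ge1$, and let $\chi(a_k)=0^k10^{n-k}$. Then $L\in\mathbf{RMM}$ if and only if $\chi(L)\in\mathbf{RMM}$.*

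## 5 Tree Systems and the Undecidability Theorem

Our reduction passes through linear inequalities on a tree.

**Definition 5.1.** A *tree system* $\mathcal S$ consists of a nonempty finite alphabet $\Gamma$, finitely many variables $x_i$, and finitely many nonzero integer linear forms of two kinds:

- *local forms* in the unknowns $x_i(e)$, $e\in\Gamma\cup\{\varepsilon\}$, which are required at every $u\in\Gamma^*$;
- *root forms* in the unknowns $x_i(\varepsilon)$, which are required only at $u=\varepsilon$.

An *assignment* gives a function $x_i\colon\Gamma^*\to\mathbb R$ for each variable. It *satisfies $\mathcal S$ at $u$* if all forms required at $u$ become positive when $x_i(ue)$ is substituted for $x_i(e)$. It is a *solution* if it satisfies $\mathcal S$ everywhere. It is *almost constant* if it is constant outside a finite set.

**Proposition 5.2.** *From an integer polynomial $\Pi$ one can compute a tree system that has an almost constant solution if $\Pi$ has a zero in the natural numbers, and no bounded solution otherwise.*

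**Construction 5.3.** We associate a regular language $L(\mathcal S)$ with a tree system $\mathcal S$.

*Constraints.* Replace every variable by a difference of two new ones. Positivity of a form $\phi$ then reads $A_\phi<B_\phi$, where both sides are nonempty sums of unknowns, possibly with repetitions. Add an auxiliary variable $x_\phi$ and split this inequality into the two *constraints* $x_\phi(\varepsilon)>A_\phi$ and $x_\phi(\varepsilon)<B_\phi$. Every constraint $\gamma$ thus has the shape
$$\theta\,(X_0-X_1-\dots-X_n)>0,\qquad X_\rho=x_{i_\rho}(e_\rho),\tag{5.1}$$
with $\theta=\pm1$, $n\ge1$ and $e_0=\varepsilon$. It is a *root constraint* if $\phi$ is a root form. The indices $\rho=0,\dots,n$ are its *roles*. Put
$$(j_\rho,k_\rho,\theta_\rho)=\begin{cases}(0,\,n,\,-\theta)&\text{if }\rho=0,\\(\rho-1,\,\rho,\,\theta)&\text{if }\rho\ge1.\end{cases}$$

*Alphabet.* The alphabet $\Sigma$ consists of:

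- the letters $a\in\Gamma$ and a copy $\bar a$ of each, with the convention $\bar\varepsilon=\varepsilon$;
- the *marks* $\Lambda_i=\{(i,0),(i,1)\}$ for each variable $x_i$, whose union we call $\Lambda$;
- *role letters* $[\gamma,\rho]$ and *final letters* $\langle\gamma,l\rangle$ for each constraint $\gamma$ and $0\le\rho,l\le n$.

Let $B_\gamma$ be the reversible automaton with states $\Gamma\cup\{\varepsilon\}$ and the following transitions: $\varepsilon\xrightarrow{a}a$ and $a\xrightarrow{\bar a}\varepsilon$ for $a\in\Gamma$, a loop for every mark at every state, and a loop $[\gamma,\rho]$ at the state $e_\rho$ for every role $\rho$.

*Language.* A word is *well formed* if it has the shape
$$w=v\;m\;[\gamma,\rho]\;t\;\langle\gamma,l\rangle\;w'\tag{5.2}$$
with $v\in\Gamma^*$, $m\in\Lambda_{i_\rho}^+$, $t\in B_\gamma(e_\rho,\varepsilon)$ and $w'\in\Sigma^*$, where $v=\varepsilon$ if $\gamma$ is a root constraint. This factorization is unique. The *base* of $w$ is the element $ve_\rho^{-1}$ of the free group on $\Gamma$. Its *bit* is the number $b$ such that $m$ begins with $(i_\rho,b)$.

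The language $L(\mathcal S)$ consists of the well-formed words with
$$b=0\ \text{ and }\ l-k_\rho+\tfrac12\theta_\rho>0,\qquad\text{or}\qquad b=1\ \text{ and }\ l-j_\rho-\tfrac12\theta_\rho>0.\tag{5.3}$$
It is regular, and an automaton for it is computable from $\mathcal S$.

The idea is as follows. The bit changes the acceptance probability by an amount $x_i(v)$. The final letters determine points $z_0,\dots,z_n$ on the real line. Role $\rho$ compares $X_\rho$ with $z_{k_\rho}-z_{j_\rho}$, and these comparisons add up to (5.1). The letters $\bar a$ allow roles read at $u$ and at $ua$ to be merged, so that they see the same points. All other cases of (5.3) reflect only the order $z_0<\dots<z_n$, and therefore do not depend on the solution.

**Proposition 5.4.** *If $L(\mathcal S)\in\mathbf{RMM}$, then $\mathcal S$ has a bounded solution.*

**Proposition 5.5.** *Let $U\subseteq\Gamma^*$ be finite, and suppose that an almost constant assignment satisfies $\mathcal S$ at every $u\notin U$. Then some $K\in\mathbf{RMM}$ differs from $L(\mathcal S)$ only on well-formed words with base in $U$.*

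**Theorem 5.6 (Undecidability Theorem).** *Membership in $\mathbf{RMM}$ for regular languages over $\{0,1\}$ is $\Sigma_1$-hard. The corresponding pseudovariety of lattice bimodules is undecidable.*

*Proof.* Let $\mathcal S$ be the system that Proposition 5.2 assigns to $\Pi$. Then
$$\begin{aligned}
\Pi\text{ has a zero}&\ \Rightarrow\ \mathcal S\text{ has an almost constant solution}&&\text{(Proposition 5.2)}\\
&\ \Rightarrow\ L(\mathcal S)\in\mathbf{RMM}&&\text{(Proposition 5.5, }U=\emptyset)\\
&\ \Rightarrow\ \mathcal S\text{ has a bounded solution}&&\text{(Proposition 5.4)}\\
&\ \Rightarrow\ \Pi\text{ has a zero}&&\text{(Proposition 5.2).}
\end{aligned}$$
Lemma 4.6 reduces the alphabet to $\{0,1\}$. The existence of a zero in the natural numbers is $\Sigma_1$-complete [13]. The second assertion follows from Theorem 3.4(2) and Example 2.2. ∎

In particular, non-membership is not recursively enumerable. So no effectively enumerable list of checkable forbidden configurations or equations characterizes $\mathbf{RMM}$. For finitary axioms, even a non-effective list fails.

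**Theorem 5.7.** *The variety $\mathbf{RMM}$ is not finitary.*

*Proof.* Take $\Gamma=\{a\}$, one variable, the local form $x(a)-2x(\varepsilon)$ and the root form $x(\varepsilon)$. This system $\mathcal S$ has no bounded solution, so $L(\mathcal S)\notin\mathbf{RMM}$.

For each $n$, put $x(a^k)=3^k$ for $k\le n$ and $x(a^k)=-1$ for $k>n$. This assignment satisfies $\mathcal S$ everywhere except at $a^n$. Proposition 5.5 gives $K_n\in\mathbf{RMM}$ that differs from $L(\mathcal S)$ only on words with base $a^n$. Now apply Lemma 3.3. ∎

## 6 Conclusion and Future Work

We have extended the Basic Variety Theorem to all clones on finite sets, and identified the clones with constants for which finitary profinite axioms always suffice. The variety $\mathbf{RMM}$ has neither such axioms nor a membership algorithm.

We have not given an explicit description of its pseudovariety, and we do not know whether membership in $\mathbf{RMM}$ is recursively enumerable. Our reduction also relies on the cycles $a\bar a$ in the automata $B_\gamma$. It would be interesting to locate the boundary between such automata and the decidable cases of [3,10].

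# Appendix

## A Details for Section 3

**Proof of Lemma 3.3.** The sets in question are regular and pairwise disjoint, so their closures in $\widehat{\Sigma^*}$ are pairwise disjoint. A finite tuple of profinite words meets only finitely many of these closures. Hence $L$ agrees on the tuple with some $K_n$. So $L$ satisfies every finitary axiom that holds throughout $V_\Sigma$. ∎

**Proof of Theorem 3.4.**

(1) Let $\mathrm{alg}\,V$ be the class in the statement, and let $\mathrm{lang}\,\mathcal V$ consist of the languages recognized by members of a pseudovariety $\mathcal V$. Both maps are monotone.

The class $\mathrm{alg}\,V$ is clearly closed under substructures. It is closed under products because $V$ is $C$-closed. It is closed under quotients because homomorphisms from free monoids lift along surjections. The class $\mathrm{lang}\,\mathcal V$ is closed under derivatives by translating $p$, under preimages by precomposing $h$, and under $C$ by taking products.

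Clearly $\mathrm{lang}\,\mathrm{alg}\,V\subseteq V$. Conversely, let $L\in V_\Sigma$ have syntactic morphism $h$. Every homomorphism from a free monoid to the syntactic monoid has the form $h\circ\varphi$. So each language recognized by $\mathrm{Syn}(L)$ is a preimage of a $C$-combination of derivatives of $L$. Thus $\mathrm{Syn}(L)\in\mathrm{alg}\,V$, and it recognizes $L$.

Clearly $\mathcal V\subseteq\mathrm{alg}\,\mathrm{lang}\,\mathcal V$. Conversely, let $(M,P)$ lie in the latter class, and choose a surjective homomorphism $h\colon\Sigma^*\to M$. For each $p\in P$ write $p\circ h=q_p\circ h_p$, where $h_p\colon\Sigma^*\to M_p$, $q_p\in P_p$ and $(M_p,P_p)\in\mathcal V$. The image $N$ of $k=(h_p)_{p\in P}$ is a substructure of the product, so it lies in $\mathcal V$.

If $k(u)=k(v)$, then $p(h(u))=p(h(v))$ for all $p$, and so $h(u)=h(v)$. Hence $h=e\circ k$ for a surjective homomorphism $e\colon N\to M$. Since $p\circ e=(q_p\circ\pi_p)|_N$, the $C$-monoid $(M,P)$ is a quotient of $N$ and lies in $\mathcal V$.

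(2) We have $L\in V$ iff $\mathrm{Syn}(L)\in\mathrm{alg}\,V$, and $\mathrm{Syn}(L)$ is computable. Conversely, fix one surjection $h\colon\Sigma^*\to M$. By lifting along $h$, we have $(M,P)\in\mathrm{alg}\,V$ iff the finitely many languages $p\circ h$ lie in $V$.

(3) We use the Baker–Pixley theorem [4]: under our hypothesis, if $X$ is finite and $P\subseteq\Omega^X$ is $C$-closed, then $P$ contains every map that agrees on each $d$-tuple from $X$ with some member of $P$.

For each $d$-tuple $u$ of profinite words, take the axiom with relation $\{K(u):K\in V_\Sigma\}$. Let $L$ satisfy these axioms. Then $L$ agrees on each $u$ with some $K\in V_\Sigma$, and agreement is an open condition on $u$. By compactness, finitely many $K_1,\dots,K_r$ suffice for all $u$. These languages and $L$ factor through a common finite quotient $X$ of $\Sigma^*$. Hence $L\in\langle K_1,\dots,K_r\rangle\subseteq V_\Sigma$.

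(4) Enumerate $\Omega^2$ as $(x_\tau,y_\tau)$ for $1\le\tau\le k$, and fix $o\in\Omega$. Let $W$ be the set of words
$$bbab\,a^\tau\,b\,a^n\,b\,a^m\,b\qquad(1\le\tau\le k,\ \ n,m\ge0).$$
Let $L$ take the value $x_\tau$ on such a word and $o$ outside $W$. Let $L_N$ be the same, except that it takes the value $y_\tau$ when $n=N$. The $C$-closures of the languages $z\mapsto L_N(s\varphi(z)t)$, for all $N,s,t,\varphi$, form a $C$-variety $V$. By Lemma 3.3 it suffices to show $L\notin V$.

Suppose $L=g(K_1,\dots,K_r)$ with $g\in C$ and $K_i(z)=L_{N_i}(s_i\varphi_i(z)t_i)$. Choose a finite set $\mathcal N\supseteq\{N_1,\dots,N_r\}$ with at least three elements. Let $X$ consist of the words of $W$ with $n\in\mathcal N$ and $\tau+n+m=k+\max\mathcal N+7$. All words of $X$ have six $b$'s and the same number of $a$'s, which exceeds six.

We claim that each $K_i$ is constant on $X$ or equals $L_{N_i}$. If $\varphi_i(a)$ and $\varphi_i(b)$ commute, then $\varphi_i$ is constant on $X$. If $s_i\varphi_i(X)t_i$ misses $W$, then $K_i=o$ on $X$. In the remaining case, counting $b$'s shows that $\varphi_i(a)\in a^+$, that $\varphi_i(b)$ contains exactly one $b$, and that $s_i,t_i\in a^*$. Words of $W$ begin with $bbab$ and end with $b$. This forces $s_i=t_i=\varepsilon$, $\varphi_i(b)=b$ and $\varphi_i(a)=a$, proving the claim.

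Substituting constants, identifying arguments and adding dummy arguments now gives $g'\in C$ with $g'((L_N)_{N\in\mathcal N})=L$ on $X$. Evaluating at the word with parameters $\tau$ and $n=N$ shows that $g'$ returns $x_\tau$ when argument $N$ is $y_\tau$ and all other arguments are $x_\tau$. So $g'$ is a near-unanimity operation, a contradiction. ∎

## B Details for Section 4

**Proof of Lemma 4.1.** Let $\psi_u$ be the unnormalized non-halting vector after reading $\kappa u$, and let $\alpha(u)$ be the probability of having accepted by then. We have $f(uv)=\alpha(u)+\psi_uQ_v\psi_u^*$ for an operator $0\le Q_v\le I$ depending only on $v$.

With $Q=Q_v-Q_{v'}$, the expression to be estimated is $\psi_{us}Q\psi_{us}^*-\psi_{us'}Q\psi_{us'}^*$. Since $\|Q\|\le1$, its absolute value is at most $2\|\psi_{us}-\psi_{us'}\|\le2\|V_s-V_{s'}\|$. ∎

**Proof of Lemma 4.2.** The closure $S$ of $\{V_t:t\in T\}$ is a compact monoid of contractions. Its idempotents, being contractions, are orthogonal projections. Let $e$ be one of least rank.

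For each $i$, the set $V_{s_i}Se$ is a nonempty compact semigroup, so it contains an idempotent $e'$. Since $e'e=e'$, the image of $e'$ lies in that of $e$, and minimality gives $e'=e$. Thus $e\in V_{s_i}S$, and some $t_i\in T$ satisfies $\|V_{s_it_i}-e\|\le\eta/2$. ∎

**Proof of Lemma 4.4.** Quadratic functions are bounded and include the constants. They are closed under linear combinations by direct sums, and under products by tensor products. So observable functions form a uniformly closed algebra. By the Weierstrass theorem, they are also closed under composition with continuous real functions. Partial permutation matrices are contractions, so $B(p,q)$ is observable.

For the last language, extend the action of each letter to a permutation of the states, and call the added transitions *foreign*. Call a run *faulty* if it has a foreign transition at or after a transition whose label is outside $\Gamma$.

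A word lies in $\Gamma^*\bigcup_pB(p,q)$ iff, for some state $s$, its run from $s$ ends in $q$ and is not faulty. For "if", split off the longest prefix in $\Gamma^*$. For "only if", choose $s$ so that the $\Gamma^*$-factor leads to $p$. It remains to show that faultiness of the run from $s$ is observable.

Use the space $\mathbb C^{\text{states}}\otimes\mathbb C^3$ with initial vector $s\otimes(1,0,0)$. The letter $c$ maps $r\otimes z$ to $(r\cdot c)\otimes z'$, where $z'$ is obtained from $z$ in two steps:

1. If $c\notin\Gamma$, replace $z_1$ and $z_2$ by their average.
2. If the transition $(r,c)$ is foreign, replace $z_2$ and $z_3$ by their average.

These maps are contractions. Along a run we always have $z_1\ge z_2\ge z_3\ge0$, so $z_3$ never decreases. It is $0$ until the run becomes faulty, and at that step it becomes $1/4$. The function $z_3^2$ is quadratic, and $\min(1,16z_3^2)$ is the characteristic function of faultiness. ∎

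**Proof of Lemma 4.5.** Approximating each $g_c$ uniformly, we may assume that all of them are quadratic; the sign of $F$ is unchanged and $\inf|F|$ stays positive. We may also assume that in each summand only one $g_c$ is nonzero.

For such a summand, take the data $\psi$, $(V_a)_a$, $A$ defining $g_c$. Reset $V_a=0$ for $a\in\Delta\cup\{\#\}$, and put $A_c=A$ and $A_a=0$ for $a\ne c$. Form the direct sum over all summands, on a space $H$, and rescale so that $\|\psi\|=1$. Then $V_\#=0$ and
$$F(w)=\sum_{w\#=ucu'}(\psi V_u)A_c(\psi V_u)^*.$$
Each $A_c$ is supported on blocks where $V_c=0$. So for small $\beta>0$, all operators $\frac12(I-V_cV_c^*\pm\beta A_c)$ are positive semidefinite. Let $R_c^\pm$ be their square roots.

The map $(\xi,0,0)\mapsto(\xi V_c,\xi R_c^+,\xi R_c^-)$ is an isometry, so it extends to a unitary $T_c$ on $H\oplus H\oplus H$. Regard the three summands as non-halting, accepting and rejecting, and let $T_\kappa$ prepare $(\psi,0,0)$. The resulting KWQFA always halts, and its acceptance probability minus its rejection probability is $\beta F(w)$. ∎

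**Proof of Lemma 4.6.** One direction is closure under preimages. For the other, consider the reversible automaton $B$ with states $s_0,\dots,s_n,s'_0,\dots,s'_{n-1}$, where we also write $s'_n$ for $s_0$. Its transitions are $s_j\xrightarrow{0}s_{j+1}$ and $s'_j\xrightarrow{0}s'_{j+1}$ for $j<n$, and $s_j\xrightarrow{1}s'_j$ for $j\le n$. Then $B(s_0,s_0)=\chi(\Sigma^*)$.

Let a KWQFA accept $L$ with probability $p>1/2$. Run the following three machines with probability $1/3$ each, by taking their direct sum.

1. The first tensors the given KWQFA with a completion of $B$ to a permutation automaton. It applies $T_{a_k}$ on the transition $s_k\xrightarrow1s'_k$ and the identity on all other transitions. The end markers act as before. On $\chi(w)$ it behaves as the given KWQFA does on $w$.
2. The second accepts $\chi(\Sigma^*)$ with certainty. It simulates $B$, and sends undefined transitions and transitions on $\#$ to pairwise distinct halting states.
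3. The third always rejects.

Words of $\chi(\Sigma^*)$ receive the correct answer with probability at least $(1+p)/3>1/2$. All other words are rejected with probability at least $2/3$. ∎

## C Details for Section 5

**Proof of Proposition 5.2.** We start from the classical encoding of Diophantine equations by $\mathbb N$-rational series (cf. [9, Vol. A]). Let $\Gamma$ index the indeterminates of $\Pi$; we may assume there is at least one. Write $\Pi=\Pi_+-\Pi_-$ with natural coefficients. Evaluating at the letter counts of $w\in\Gamma^*$, put
$$r(w)=2\Pi_+\Pi_-+1,\qquad r'(w)=\Pi_+^2+\Pi_-^2.$$
Since $r-r'=1-\Pi^2$, the polynomial has a zero iff $r(w)>r'(w)$ for some $w$.

Constants and letter counts have matrix representations over $\mathbb N$. Using direct sums and Kronecker products, we compute representations $r(w)=\alpha A_w\omega$ and $r'(w)=\alpha'A'_w\omega'$ over $\mathbb N$, where $w\mapsto A_w$ and $w\mapsto A'_w$ are homomorphisms. Let $N\ge1$ be an integer at least twice every row sum of $\sum_aA_a$ and of $\sum_aA'_a$.

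The system has a scalar variable $\lambda$ and two column vectors of variables $x,x'$. Its local inequalities, read componentwise, are
$$\lambda(u)>0,\qquad Nx(u)<\lambda(u)\omega+\sum_aA_ax(ua),\qquad Nx'(u)>\lambda(u)\omega'+\sum_aA'_ax'(ua).$$
Its root inequality is $\alpha x(\varepsilon)>\alpha'x'(\varepsilon)$.

Suppose there is a bounded solution. Iterating the second inequality gives
$$\alpha x(\varepsilon)\le\sum_{|w|<n}N^{-|w|-1}\lambda(w)r(w)+N^{-n}\sum_{|w|=n}\alpha A_wx(w).$$
The last term is $O(2^{-n})$ by the choice of $N$. The reverse inequality holds for $\alpha'x'(\varepsilon)$ with $r'$. If $r\le r'$ everywhere, letting $n\to\infty$ contradicts the root inequality.

Conversely, suppose $r(w_0)>r'(w_0)$. Let $\lambda$ be the characteristic function of $\{w_0\}$. If $w_0=uv$, put $x(u)=N^{-|v|-1}A_v\omega$ and $x'(u)=N^{-|v|-1}A'_v\omega'$. Put $x=x'=0$ elsewhere. This finitely supported assignment satisfies the root inequality strictly and the local inequalities weakly.

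The constant assignment with $\lambda=1$, all entries of $x$ equal to $-c$ and all entries of $x'$ equal to $c$ satisfies the local inequalities strictly for large $c$. Adding a large multiple of the first assignment to it gives an almost constant solution. ∎

**Proof of Proposition 5.4.** Let a KWQFA accept $L(\mathcal S)$ with probability $p>1/2$, and let $f$ be its acceptance function. Choose $\eta>0$ with $4\eta<2p-1$.

For each variable $x_i$ of Construction 5.3, apply Lemma 4.2 to $\Lambda_i^*$. This gives words $m_i^b\in(i,b)\Lambda_i^*$ with $\|V_{m_i^0}-V_{m_i^1}\|\le\eta$. Define a bounded assignment by
$$x_i(v)=f(vm_i^1)-f(vm_i^0)\qquad(v\in\Gamma^*).$$

Fix a constraint $\gamma$ and a word $u\in\Gamma^*$, with $u=\varepsilon$ if $\gamma$ is a root constraint. Put $X_\rho=x_{i_\rho}(ue_\rho)$. The words
$$s_\rho^b=e_\rho\,m_{i_\rho}^b\,[\gamma,\rho]\,\bar e_\rho$$
lie in the monoid $B_\gamma(\varepsilon,\varepsilon)$. By Lemma 4.2, there are $t_\rho$ in this monoid such that the operators $V_{s_\rho^0t_\rho}$ are pairwise $\eta$-close.

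The word $u\,s_\rho^b\,t_\rho\langle\gamma,l\rangle$ is well formed, with role $\rho$ and bit $b$. Let $f_\rho(b,l)$ be its acceptance probability, and put $z_l=f_0(0,l)$. Apply Lemma 4.1 to the pair $m_{i_\rho}^1,m_{i_\rho}^0$ after the prefix $ue_\rho$, and to the pair $s_\rho^0t_\rho,s_0^0t_0$ after the prefix $u$. We obtain
$$|f_\rho(1,j_\rho)-f_\rho(0,j_\rho)-X_\rho|\le2\eta,$$
$$|f_\rho(0,k_\rho)-f_\rho(0,j_\rho)-(z_{k_\rho}-z_{j_\rho})|\le2\eta.$$

By (5.3), exactly one of the two words with $(b,l)=(0,k_\rho)$ and $(b,l)=(1,j_\rho)$ lies in $L(\mathcal S)$. It is the first iff $\theta_\rho=1$. Hence $\theta_\rho\bigl(f_\rho(0,k_\rho)-f_\rho(1,j_\rho)\bigr)\ge2p-1$, and so
$$\theta_\rho\,(z_{k_\rho}-z_{j_\rho}-X_\rho)\ge2p-1-4\eta>0.$$
Summing over $\rho=0,\dots,n$ cancels all the $z_l$ and leaves (5.1).

Thus every constraint holds wherever it is required. Dropping the auxiliary variables and taking the differences from Construction 5.3 gives a bounded solution of $\mathcal S$. ∎

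**Proof of Proposition 5.5.** We construct a sum of stopped functions with the required signs.

*Step 1: values of the variables.* The forms take only finitely many values on the given assignment. After scaling, we may therefore assume that each form is at least $2$ at every $u\notin U$ where it is required. Write each variable as a difference of two almost constant functions that are at least $1$. Put $x_\phi(u)=B_\phi(u)-1$ for all $u$. All variables are now almost constant; we call their eventual values *default*.

Let $\gamma$ be a constraint required at $u\notin U$, and let $\sigma=\theta(X_0-X_1-\dots-X_n)$ be its slack there. Then
$$X_1,\dots,X_n\ge1,\qquad\sigma\ge1,\qquad\sigma=1\ \text{ if }\theta=-1.\tag{C.1}$$
If $\gamma$ is not a root constraint, its default values also satisfy (C.1).

A base that is not a word has the form $g=va^{-1}$, where $v\in\Gamma^*$ does not end in $a$. Such a base occurs only for non-root constraints and for roles with $e_\rho=a$, so never for role $0$. We assign values to it as follows. For $\rho\ge1$, let $X_\rho$ be $x_{i_\rho}(v)$ if $e_\rho=a$, and the default value otherwise. Let $\sigma$ be the default slack, and put $X_0=X_1+\dots+X_n+\theta\sigma$. Then (C.1) holds again.

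For a non-root constraint, all but finitely many bases have the default values. For a root constraint only the base $\varepsilon$ occurs, and we treat its values as the default.

*Step 2: points and thresholds.* For a constraint $\gamma$ and a base $g\notin U$, put
$$d=\frac{\sigma}{n+1},\qquad z_l=\sum_{\rho=1}^{l}(X_\rho+\theta d),\qquad y_\rho=\tfrac12\,(z_{j_\rho}+X_\rho+z_{k_\rho}).$$
For $g\in U$, put $z_l=y_\rho=0$. We write $z_l(g)$ and $y_\rho(g)$ when the base matters.

Let $g\notin U$. By (C.1), we have $z_l-z_{l-1}\ge d>0$. Moreover $z_{k_\rho}-z_{j_\rho}-X_\rho=\theta_\rho d$ for every role; for $\rho=0$ this reads $n\theta d-\theta\sigma=-\theta d$. Therefore
$$bX_\rho-y_\rho+z_l=\begin{cases}z_l-z_{k_\rho}+\frac12\theta_\rho d&\text{if }b=0,\\[2pt] z_l-z_{j_\rho}-\frac12\theta_\rho d&\text{if }b=1.\end{cases}\tag{C.2}$$
This number is nonzero, and it is positive exactly when (5.3) holds.

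*Step 3: computing the three terms.* We define stopped functions $F_1,F_2,F_3$, each with $g_\#=0$. On a well-formed word (5.2) with base $g$, they will take the values $bx_{i_\rho}(v)$, $-y_\rho(g)$ and $z_l(g)$, respectively. Each function $g_c$ below is a constant plus a finite linear combination of characteristic functions of languages $B(p,q)$ with $B$ reversible. It is thus observable by Lemma 4.4 and takes finitely many values.

The function $F_1$ stops at the marks. For the mark $(i,b)$, start with $b$ times the default value of $x_i$. Correct this value on the finitely many singletons $\{v\}$ where $x_i(v)$ is not the default.

The function $F_2$ stops at the role letters. For $[\gamma,\rho]$, start with the default value of $-y_\rho$. Correct it on the finitely many languages $v\Lambda^*$ for which $y_\rho(ve_\rho^{-1})$ is not the default.

The function $F_3$ stops at the final letters. For $\langle\gamma,l\rangle$, start with the default value of $z_l$. For each of the finitely many bases $g$ with a different value, add the difference times the characteristic function of
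$$Y_g=\begin{cases}g\,B_\gamma(\varepsilon,\varepsilon)&\text{if }g\in\Gamma^*,\\ v_0\,B_\gamma(a,\varepsilon)&\text{if }g=v_0a^{-1}\text{ and }v_0\text{ does not end in }a.\end{cases}$$
An automaton for $Y_g$ is obtained by attaching to $B_\gamma$ a path that spells $g$ and ends in $\varepsilon$, or spells $v_0$ and ends in $a$. It is reversible, because no transition of $B_\gamma$ with label in $\Gamma$ enters $\varepsilon$, and the only one entering $a$ has label $a$.

We must check that the prefix $vm[\gamma,\rho]t$ of (5.2) lies in $Y_g$ exactly when $g=ve_\rho^{-1}$. "If" is immediate. Conversely, write $Y_g=v_0B_\gamma(e,\varepsilon)$, so that $g=v_0e^{-1}$, and suppose the prefix lies in $Y_g$. Since $m$ begins with a mark, we have $v=v_0v_1$. Marks do not change the state, and $[\gamma,\rho]$ can be read only at $e_\rho$. So $v_1\in\Gamma^*$ labels a path from $e$ to $e_\rho$. Such a path is empty or a single transition $\varepsilon\xrightarrow{a}a$, and in both cases $v_1=e^{-1}e_\rho$. Hence $ve_\rho^{-1}=v_0e^{-1}=g$.

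Consequently, $F_1+F_2+F_3$ equals (C.2) on every well-formed word with base outside $U$.

*Step 4: rejecting all other words.* We define two $\{0,1\}$-valued stopped functions, both with $g_\#=1$.

- $E_1$ stops at the role letters. At $[\gamma,\rho]$ it returns $0$ iff the prefix lies in $\Gamma^*\Lambda_{i_\rho}^+$. For a root constraint, use $\Lambda_{i_\rho}^+$ instead.
- $E_2$ stops at the final letters. At $\langle\gamma,l\rangle$ it returns $0$ iff the prefix lies in $\Gamma^*\bigcup_eB_\gamma(e,\varepsilon)$.

These languages are observable by Lemma 4.4, using $\Gamma^*\Lambda_i^+=\Gamma^*\Lambda_i^*\setminus\Gamma^*$ and $\Lambda_i^+=\Lambda_i^*\setminus\{\varepsilon\}$.

Both functions vanish on well-formed words. Conversely, suppose both vanish on $w$. By $E_1$, the word begins with $vm[\gamma,\rho]$ as in (5.2). Let $\langle\gamma',l\rangle$ be its first final letter, preceded by $vm[\gamma,\rho]t$. By $E_2$, the factor $m[\gamma,\rho]t$ labels a path of $B_{\gamma'}$ ending in $\varepsilon$. This forces $\gamma'=\gamma$ and $t\in B_\gamma(e_\rho,\varepsilon)$, so $w$ is well formed.

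Finally, put
$$F=F_1+F_2+F_3-c\,(E_1+E_2)-\delta.$$
Choose $c$ larger than the maximum of $|F_1+F_2+F_3|$. The function $F+\delta$ takes finitely many values, so we can choose $\delta>0$ smaller than all its positive values. Then $F$ is a finite sum of stopped functions with $\inf|F|>0$, and $K=\{w:F(w)>0\}$ lies in $\mathbf{RMM}$ by Lemma 4.5. This language contains only well-formed words, and by (C.2) it agrees with $L(\mathcal S)$ on those whose base is outside $U$. ∎
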